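# The Minimal Size of Universal Boltzmann Machines and Deep Belief Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, how large the classical stochastic neural networks must be in order to represent every distribution on $n$ bits. A **restricted Boltzmann machine** needs $2^n/n$ hidden units. A **deep belief network** or **deep Boltzmann machine** of width $n$ needs $2^n/n^2$ layers. A fully connected **Boltzmann machine** needs $2^{(n+1)/2}$ hidden units. In each case the lower bound from counting parameters is asymptotically attained, and every strictly positive distribution is represented exactly. Earlier bounds exceeded the count by a factor of order $\log n$ for restricted machines and of order $n$ for deep networks. We also find the asymptotic number of auxiliary variables needed to make a pseudo-Boolean function quadratic.

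## 1 Introduction

**Boltzmann machines** (Ackley, Hinton, and Sejnowski 1985; Smolensky 1986) and **deep belief networks** (Hinton, Osindero, and Teh 2006) are among the basic generative models of machine learning. They build a distribution on $\{0,1\}^n$ out of binary logit units, most of which are hidden. With enough hidden units they approximate any distribution. How many are enough has been studied since Freund and Haussler (1991) and, for deep networks, since Sutskever and Hinton (2008). This paper gives the asymptotic answer, including the leading constant.

There is a natural benchmark. Distributions on $n$ bits form a simplex of dimension $2^n-1$. A hidden unit of a restricted Boltzmann machine (RBM) has $n+1$ parameters, so about $2^n/n$ units are necessary. A layer of width $n$ has $n(n+1)$ parameters, so about $2^n/n^2$ layers are necessary. The best published constructions we know of use on the order of $2^n\log n/n$ units (Montúfar and Rauh 2017) and $2^n/n$ layers (Montúfar and Ay 2011; Montúfar 2015). Having enough parameters does not by itself make a model universal. For instance, the RBM with three visible and two hidden units has eleven parameters, yet it misses an open subset of the seven-dimensional simplex (Seigal and Montúfar 2018).

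Our approach comes from discrete choice. Kovach and Tserenjigmid (2022, Theorem 4) show that every positive stochastic choice function is an unrestricted cross-nested logit. They give each menu its own nest, with one free weight for each probability to be matched. They then raise an exponent until each nest dominates on its own menu, and they remove the remaining interference between nests with Brouwer's fixed point theorem. We use the same plan. We split the cube into **nests** of about $n$ points, let one unit match all the probabilities in a nest, and finish with a fixed point.

The obstacle is that a logit unit cannot be confined to a nest without a side effect. To illustrate, let $\ell$ be the log odds of a unit with two inputs. Because $\ell$ is affine,
$$\ell(00)=\ell(01)+\ell(10)-\ell(11).$$
Suppose we prescribe $\ell(01)$ and $\ell(10)$, and silence the unit at $11$ by making $\ell(11)$ very negative. Then $\ell(00)$ is forced to be very large. In $n$ dimensions, a unit can be tuned freely on the $n$ neighbors of a point, but it **overshoots** at the point itself.

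Our main step is to repair all the overshoots with a negligible number of extra units. In an RBM, we place the centers of the nests on a highly structured code, so that one inexpensive function lowers all of them together. In a deep network, we arrange for the centers to fill subcubes, so that they can themselves be grouped into nests. Table 1 collects the results.

| Model | Size | Earlier upper bound | Minimal size |
|---|---|---|---|
| RBM | hidden units | $\frac{2(\log n+1)}{n+1}2^n-1$ | $(1+o(1))\,2^n/n$ |
| RBM, $n=2^r-1$ | hidden units | as above | $2^n/(n+1)+O(n^2)$ |
| Deep belief network | layers | $\approx 2^n/(2n)$, for special $n$ | $(1+o(1))\,2^n/n^2$ |
| Deep Boltzmann machine | layers | $\approx 2^n/(2n)$, for special $n$ | $(1+o(1))\,2^n/n^2$ |
| Boltzmann machine | hidden units | $O(2^{n/2})$, via quadratization | $(1+o(1))\,2^{(n+1)/2}$ |

*Table 1: Sizes of universal models. The last column applies to both exact representation and approximation.*

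Section 2 defines the models and records the lower bounds. Section 3 presents the fixed point argument (3.1) and the nests (3.2), and then treats RBMs (3.3) and deep networks (3.4). Section 4 covers fully connected machines and quadratization. Section 5 discusses related work. The proofs are in Appendix A.

## 2 Boltzmann Machines and Belief Networks

Let $X=\{0,1\}^n$. For $x\in X$, let $x^i$ be $x$ with bit $i$ flipped, and for $N\subseteq X$ let $N^i=\{x^i:x\in N\}$. We write $\Delta(S)$ for the distributions on $X$ that vanish outside $S$, and $\|\cdot\|$ for the $\ell_1$ norm. Let $t^+=\max\{t,0\}$ and
$$\eta_n=\frac{(\log\log n)^2}{\log n}.$$

**Definition 1.** The **Boltzmann machine** (BM) with $m$ hidden units consists of the distributions
$$p(x)\propto\sum_{h\in\{0,1\}^m}e^{E(x,h)},$$
where $E$ is a polynomial of degree at most two. The **restricted Boltzmann machine** (RBM) requires $E(x,h)=\ell_0(x)+\sum_{j=1}^m h_j\ell_j(x)$ with each $\ell_j$ affine, so that
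$$p(x)\propto e^{\ell_0(x)}\prod_{j=1}^m\big(1+e^{\ell_j(x)}\big).$$

A deep network has hidden layers $z_0,\dots,z_{L-1}\in X$ and a visible layer $z_L\in X$. Given affine functions $\ell_1,\dots,\ell_n$, the associated **logit kernel** is
$$K(x,y)=\frac{\exp\big(\sum_i y_i\ell_i(x)\big)}{Z(x)},\qquad Z(x)=\prod_{i=1}^n\big(1+e^{\ell_i(x)}\big).\tag{1}$$
Thus, given $x$, the bits of $y$ are independent, and $y_i=1$ has log odds $\ell_i(x)$.

**Definition 2.** The **deep Boltzmann machine** (DBM; Salakhutdinov and Hinton 2009) with $L\ge1$ hidden layers of width $n$ consists of the marginals on $z_L$ of the distributions proportional to
$$\exp\Big(\sum_{l=0}^L b_l\cdot z_l+\sum_{l=1}^L z_l\cdot W_lz_{l-1}\Big).$$
In the **deep belief network** (DBN), the pair $(z_0,z_1)$ is distributed as in a DBM with $L=1$. Each later layer is drawn from the preceding one by its own logit kernel.

Each model is the image of a continuous map $P$ from a Euclidean parameter space to $\Delta(X)$.

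**Definition 3.** A model is **universal** if it contains every strictly positive distribution on $X$. It is a **universal approximator** if it is dense in $\Delta(X)$.

All distributions in these models are strictly positive, so universality is the most one can ask. Let $m_{\rm RBM}(n)$ and $m_{\rm BM}(n)$ be the least numbers of hidden units that give a universal model. Let $L_{\rm DBN}(n)$ and $L_{\rm DBM}(n)$ be the least numbers of hidden layers that do so.

The following lower bounds are standard. The probabilities are rational functions of the exponentials of the parameters. Hence a model with $D$ parameters is a semialgebraic set of dimension at most $D$, and so is its closure (Bochnak, Coste, and Roy 1998, Section 2.8). A universal approximator therefore has $D\ge2^n-1$. Here $D=n+m(n+1)$ for the RBM, $D=(n+m)(n+m+1)/2$ for the BM, and $D=n+Ln(n+1)$ for the deep models.

**Observation 1.** *A universal approximator satisfies*
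$$m\ge\frac{2^n}{n+1}-1\ \ \text{(RBM)},\qquad m\ge2^{(n+1)/2}-n-1\ \ \text{(BM)},\qquad L\ge\frac{2^n-n-1}{n(n+1)}\ \ \text{(DBN, DBM)}.$$

These lower bounds concern the weaker notion in Definition 3, and our upper bounds concern the stronger one. Theorems 1–3 therefore hold for both.

## 3 Universal Models of Minimal Size

### 3.1 From Approximation to Exact Representation

Our constructions are approximate, but their parameters depend continuously on the target. It is useful to name this property.

**Definition 4.** A model **tracks** $S\subseteq X$ if for every $\varepsilon>0$ there is a continuous map $\theta$ from $\Delta(S)$ to the parameter space such that $\|P(\theta(q))-q\|\le\varepsilon$ for all $q\in\Delta(S)$.

**Proposition 1.** *A model that tracks $X$ is **universal**.*

This is the fixed point step of Kovach and Tserenjigmid (2022) in a form that does not depend on the model. To hit $p$, one aims at a nearby $q$ whose approximation error is exactly $p-q$.

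### 3.2 Nests on the Cube

**Definition 5.** A **nest structure** is a partition $\{X_c\}_{c\in C}$ of $X$, indexed by a set $C\subseteq X$ of **centers**, such that $c\in X_c\subseteq\{c,c^1,\dots,c^n\}$ for every $c\in C$.

A set $C$ can serve as the set of centers exactly when it is a **covering code**, meaning that every point is in $C$ or one flip away from it. We need a code that is both small and simple. We measure simplicity by the **parities** $\chi_A(x)=(-1)^{\sum_{i\in A}x_i}$, where $A\subseteq\{1,\dots,n\}$.

**Proposition 2.** *For all large $n$, there is a nest structure with $|C|\le(1+O(\eta_n))\,2^n/n$ such that the indicator $\mathbf 1_C$ is a linear combination of at most $2^{n/2}$ parities.*

Asymptotically perfect covering codes are due to Kabatyanskii and Panchenko (1988). The appendix gives a version of their construction, because we also need the bound on the number of parities.

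### 3.3 Restricted Boltzmann Machines

When its weights are large, a hidden unit contributes approximately $\ell(x)^+$ to the log probability of $x$. This suggests the following definition.

**Definition 6.** A function $f:X\to\mathbb R$ has **cost** at most $k$ if $f=\ell_0+\ell_1^++\dots+\ell_k^+$ on $X$ for some affine functions $\ell_0,\dots,\ell_k$.

All the terms enter with a plus sign, so a unit cannot simply be subtracted to cancel an overshoot. The next result reduces the whole problem to lowering the centers.

**Proposition 3.** *Let $C$ be the set of centers of a nest structure, and suppose $-\mathbf 1_C$ has cost at most $k$. Then every function on $X$ has cost at most $|C|+k$, and the RBM with $|C|+k$ hidden units tracks $X$.*

The reason is that the overshoot can be made the same at every center, whatever the target. A multiple of $-\mathbf 1_C$ then cancels it. That function is cheap for our codes. Up to a quadratic polynomial, a parity of either sign costs at most $n/2$, and the sum of all the quadratic corrections costs at most $n-1$.

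**Theorem 1.** *The smallest **universal RBM** satisfies*
$$m_{\rm RBM}(n)=\big(1+O(\eta_n)\big)\frac{2^n}{n}.$$
*Moreover, if $n=2^r-1$ with $r\ge2$, then*
$$\frac{2^n}{n+1}-1\ \le\ m_{\rm RBM}(n)\ \le\ \frac{2^n}{n+1}-1+\frac{n(n+1)}4 .$$

For example, with $15$ visible units at least $2047$ hidden units are needed, and $2107$ suffice.

### 3.4 Deep Narrow Networks

In a deep network, we enlarge the tracked set one layer at a time. Unit $i$ of a new layer copies bit $i$ of its input, except on one nest, where it may flip that bit.

**Definition 7.** Let $S\subseteq X$. A **move** in direction $i$ acts on a set $N\subseteq S$ with $N^i\cap S=\emptyset$. It is of one of two kinds.

- In a **simple move**, $N=\{c\}$, and the point $c^i$ is added to $S$.
- In a **nest move**, $N=\{c\}\cup\{c^j:j\in J\}$ with $i\notin J$. The set $N^i$ is added to $S$, and the center $c$ is removed.

A **round** applies several moves to $S$ simultaneously. Their directions must be distinct, and their sets $N\cup N^i$ must be pairwise disjoint.

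The loss of the center is the overshoot. At each $c^j$ the unit can flip bit $i$ with any desired probability, but at $c$ it then flips the bit almost surely.

**Proposition 4.** *Suppose a round turns $S$ into $S'$. If the DBN with $L$ hidden layers tracks $S$, then the DBN with $L+1$ hidden layers tracks $S'$. The same holds for the DBM.*

A round can contain $n$ moves, each of which gains up to $n-1$ points. We show that the cube can be filled at nearly this rate, including the rounds spent recovering lost centers.

**Theorem 2.** *The smallest **universal DBN** and **universal DBM** of width $n$ satisfy*
$$L_{\rm DBN}(n)=\big(1+O(\eta_n)\big)\frac{2^n}{n^2}\qquad\text{and}\qquad L_{\rm DBM}(n)=\big(1+O(\eta_n)\big)\frac{2^n}{n^2}.$$

Our construction sets the weights between the top two layers to zero, so the theorem also covers purely directed sigmoid belief networks. The minimal depth remains $(1+o(1))2^n/n^2$ if the hidden layers have $o(n)$ additional units. Indeed, the extra units can be left unused, and they change the parameter count only by a factor $1+o(1)$.

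## 4 Lateral Connections and Quadratization

### 4.1 Fully Connected Machines

When hidden units interact, almost all parameters belong to pairs of hidden units. We therefore give each point of $X$ its own pair, and we make sure that almost every pair is used.

**Theorem 3.** *The smallest **universal BM** satisfies $m_{\rm BM}(n)=2^{(n+1)/2}+O(n2^{n/3})$.*

### 4.2 Quadratization

A **quadratization** of $f:X\to\mathbb R$ with $m$ auxiliary variables is a polynomial $g$ of degree at most two such that
$$f(x)=\min_{h\in\{0,1\}^m}g(x,h)\quad\text{for all }x\in X.$$
It is **linear in the auxiliary variables** if it contains no product $h_jh_k$. Anthony, Boros, Crama, and Gruber (2017) show that the worst-case value of $m$ is $\Theta(2^{n/2})$ in general. In the linear case they place it between $\Omega(2^n/n)$ and $O(2^n\log n/n)$. Our constructions close this gap and give both constants.

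**Corollary 1.** *The least $m$ such that every $f:X\to\mathbb R$ has a **quadratization** with $m$ auxiliary variables is $2^{(n+1)/2}+O(n2^{n/3})$. For quadratizations that are linear in the auxiliary variables, it is $(1+O(\eta_n))\,2^n/n$.*

## 5 Related Literature

Universal approximation by RBMs with about $2^n$ hidden units was established by Freund and Haussler (1991), Younes (1996), and Le Roux and Bengio (2008). Montúfar and Ay (2011) reduced the number to $2^{n-1}-1$. The closest result to Theorem 1 is the bound of Montúfar and Rauh (2017) in Table 1. Montúfar (2018) surveys this work and the remaining gap.

Montúfar and Rauh let one unit adjust the coefficients of the monomials that extend a given monomial by one variable. The logarithm in their bound comes from a covering problem, and the asymmetric covering codes of Cooper, Ellis, and Kahng (2002) offer a way to remove it. However, a typical monomial has only about $n/2$ extensions, so that scheme cannot reach the parameter count.

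Cueto, Morton, and Sturmfels (2010) assign hidden units to Hamming balls around codewords in order to compute the dimension of the RBM. Montúfar and Morton (2017) show that the dimension is always the expected one. Our nests are the balls of Cueto, Morton, and Sturmfels. Their argument produces an open subset of the simplex, and cancelling the overshoot is what yields all of it. That symmetric functions such as parities are cheap was shown by Martens, Chattopadhyay, Pitassi, and Zemel (2013) for RBMs and by Anthony, Boros, Crama, and Gruber (2016) for quadratizations. Lemma 1 in the appendix is a variant of these results.

For deep networks, Sutskever and Hinton (2008) introduced the method of transferring probability mass layer by layer. They used about $3\cdot2^n$ layers of width $n+1$ and pointed to $2^n/n^2$ as the benchmark. Le Roux and Bengio (2010) ran about $n$ transfers in parallel, on different subcubes and in different directions, and Montúfar and Ay (2011) gained a further factor of two. Montúfar (2015) carried these constructions over to DBMs by compensating for normalizing factors. We use both the parallel schedule and the compensation argument. In these papers a unit sets a bounded number of probabilities, whereas a nest move sets about $n$.

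Theorem 3 refines the idea of Anthony, Boros, Crama, and Gruber (2017) of representing a function through products of pairs of auxiliary variables. The penalty that enforces a logical gate is due to Rosenberg (1975).

The overall plan of dominant nests followed by a fixed point is taken from Kovach and Tserenjigmid (2022), who do not consider neural networks or minimal size. Our results determine the leading term of each minimal size. They do not give its exact value for each $n$.

## A Proofs

The lower bounds in Theorems 1–3 follow from Observation 1, so we prove only the upper bounds.

For $q\in\Delta(S)$ and $\delta\in(0,1)$, let $q_\delta$ be the mixture that puts weight $1-\delta$ on $q$ and weight $\delta$ on the uniform distribution on $S$. Then $q_\delta$ is continuous in $q$, $\|q_\delta-q\|\le2\delta$, and $q_\delta\ge\delta2^{-n}$ on $S$. To prove tracking, it therefore suffices to fix $\delta$ and approximate $q_\delta$ uniformly in $q$, with parameters that are continuous in $q$.

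### A.1 Proof of Proposition 1

Let $p$ be strictly positive. Take the map $\theta$ from Definition 4 with $\varepsilon=\min_xp(x)$, and define
$$T(q)=p+q-P(\theta(q))\qquad\text{for }q\in\Delta(X).$$
The coordinates of $T(q)$ sum to one, and $T(q)(x)\ge p(x)-\varepsilon\ge0$. Thus $T$ is a continuous map from the compact convex set $\Delta(X)$ to itself. By Brouwer's theorem, $T(q)=q$ for some $q$. This equation says that $P(\theta(q))=p$. ∎

### A.2 Proof of Proposition 2

We use the following consequence of Ingham (1937): for all large $y$, the interval $[y-y^{2/3},y]$ contains a prime.

**Step 1.** *For large $n$, there are positive integers $s,t$ and a prime $Q\le2^s$ such that*
$$R:=\frac{Q^t-1}{Q-1}\le\frac n{2^s}\qquad\text{and}\qquad Q^t\ge(1-O(\eta_n))\,n.$$

Let
$$\lambda=\log_2n,\qquad s=\lceil6\log_2\lambda\rceil,\qquad t=\lceil\lambda/s\rceil,\qquad \rho=2^{-s/t},\qquad y=(\rho^3n)^{1/t}.$$
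Then $1-\rho=\Theta(\eta_n)$. Since $s(t-1)<\lambda\le st$, we have $\rho2^s<n^{1/t}\le2^s$. For large $n$ we have $t\ge3$, and so $\rho^22^s\le y\le2^s$. In particular, $y^{-1/3}=O(\lambda^{-2})=o(1-\rho)$.

Choose a prime $Q\in[y-y^{2/3},y]$. For large $n$,
$$Q-1\ge y\,(1-2y^{-1/3})\ge\rho y\ge\rho^32^s.$$
Together with $Q^t\le y^t=\rho^3n$, this gives $R\le n/2^s$. Finally, since $t\le\lambda$,
$$Q^t\ge\rho^3n\,(1-ty^{-1/3})=(1-O(\eta_n))\,n.$$

**Step 2.** *The construction of $C$.*

Choose $R$ disjoint blocks of $2^s-1$ coordinates. Label the coordinates in each block by the nonzero vectors of $\mathbb F_2^s$. Let $\sigma_j(x)\in\mathbb F_2^s$ be the sum of the labels in block $j$ at which $x$ equals one. A single flip in block $j$ can change $\sigma_j(x)$ to any other value.

Fix a surjection $\varphi:\mathbb F_2^s\to\mathbb F_Q$. The space $\mathbb F_Q^t$ has exactly $R$ lines through the origin. Choose vectors $v_1,\dots,v_R$, one spanning each line, and let
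$$\Psi(x)=\sum_{j=1}^R\varphi(\sigma_j(x))\,v_j\in\mathbb F_Q^t.$$

Take any $x$ and any $\psi\ne\Psi(x)$. Then $\psi-\Psi(x)=\alpha v_j$ for some $j$ and some $\alpha\ne0$. One flip in block $j$ increases $\varphi(\sigma_j(x))$ by $\alpha$, and so moves $x$ into $\Psi^{-1}(\psi)$. Hence each of the $Q^t$ fibers of $\Psi$ is a covering code.

Let $C$ be the smallest fiber. Then $|C|\le2^n/Q^t\le(1+O(\eta_n))2^n/n$. Assigning each point outside $C$ to an adjacent point of $C$ gives a nest structure.

**Step 3.** *The number of parities.*

The function $\mathbf 1_C$ depends on $x$ only through the $Rs$ bits of $\sigma_1(x),\dots,\sigma_R(x)$, each of which is linear over $\mathbb F_2$. Its Fourier expansion in these bits is therefore a linear combination of at most $2^{Rs}$ parities of $x$. By Step 1, $Rs\le ns/2^s\le n/2$. ∎

### A.3 Proof of Proposition 3

**Step 1.** *One unit for each nest.*

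Let $f:X\to\mathbb R$, and let $M>0$ satisfy $\max|f|\le M/4$. For $c\in C$, define the affine function
$$\ell_c(x)=4M+f(c)+\sum_{i=1}^na_{c,i}\,\mathbf 1\{x_i\ne c_i\},\qquad
a_{c,i}=\begin{cases}f(c^i)-f(c)-3M&\text{if }c^i\in X_c,\\-5M&\text{otherwise.}\end{cases}$$
Then $\ell_c(c)=4M+f(c)$, and $\ell_c(x)=M+f(x)$ for $x\in X_c\setminus\{c\}$. Hence $\ell_c\ge3M/4$ on $X_c$.

Every $a_{c,i}$ is at most $-5M/2$. If $x\notin X_c$, the sum contains either a term $-5M$ or at least two nonzero terms. Hence $\ell_c(x)\le17M/4-5M=-3M/4$. It follows that
$$\sum_{c\in C}\ell_c^+=f+M+3M\,\mathbf 1_C.\tag{2}$$

**Step 2.** *Every function has cost at most $|C|+k$.*

Write $-\mathbf 1_C=g_0+\sum_{j=1}^kg_j^+$ with each $g_j$ affine. By (2),
$$f=(3Mg_0-M)+\sum_{j=1}^k(3Mg_j)^++\sum_{c\in C}\ell_c^+.$$

**Step 3.** *The RBM tracks $X$.*

Let $\phi(t)=\log(1+e^t)$, and note that $0\le\phi(t)-t^+\le\min\{\log2,e^{-|t|}\}$. Therefore
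$$3Mg_0+\sum_{j=1}^k\phi(3Mg_j)=-3M\,\mathbf 1_C+r_M,\qquad\text{where }0\le r_M\le k\log2.\tag{3}$$
The function $r_M$ does not depend on the target.

Fix $\delta$. For $q\in\Delta(X)$, let $f=\log q_\delta-r_M$. This function is bounded uniformly in $q$ and $M$. Hence, for large $M$, Step 1 applies to all $q$ simultaneously, and the coefficients of each $\ell_c$ are continuous in $q$.

Consider the RBM with visible term $3Mg_0$ and hidden units $3Mg_1,\dots,3Mg_k$ and $(\ell_c)_{c\in C}$. By (2), (3), and the bound $|\ell_c|\ge3M/4$, the logarithm of its unnormalized weight at $x$ is
$$\log q_\delta(x)+M+\zeta(x),\qquad\text{where }0\le\zeta(x)\le|C|\,e^{-3M/4}.$$
As $M\to\infty$, its distribution converges to $q_\delta$ uniformly in $q$. ∎

### A.4 Proof of Theorem 1

We first bound the cost of a combination of parities.

**Lemma 1.** *Let $f=\alpha_\emptyset+\sum_{A\in\mathcal A}\alpha_A\chi_A$, where $\mathcal A$ is a family of nonempty sets. Then $f$ has cost at most $n-1+\sum_{A\in\mathcal A}\lfloor|A|/2\rfloor$. If $\alpha_A<0$ for all $A\in\mathcal A$, it has cost at most $n-1+\sum_{A\in\mathcal A}\lfloor(|A|-1)/2\rfloor$.*

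*Proof.* For every integer $t\ge-1$, we have $\sum_{j\ge1}(t-2j+1)^+=\lfloor t^2/4\rfloor$. Applying this to $t$ and to $t-1$ gives, for every integer $t\ge0$,
$$(-1)^t=1-2t^2+8\sum_{j\ge1}(t-2j+1)^+,$$
$$-(-1)^t=1-2(t-1)^2+8\sum_{j\ge1}(t-2j)^+.$$
Set $t=\sum_{i\in A}x_i$. Only $j\le\lfloor|A|/2\rfloor$ contributes to the first sum, and only $j\le\lfloor(|A|-1)/2\rfloor$ contributes to the second. Use the first identity when $\alpha_A>0$ and the second when $\alpha_A<0$, and multiply by $|\alpha_A|$. Summing over $A$ expresses $f$ as a sum of terms $\ell^+$ plus one polynomial of degree at most two.

It remains to show that this polynomial has cost at most $n-1$. On $X$, it equals an affine function plus $\sum_{i=1}^{n-1}x_iu_i(x)$, where each $u_i$ is linear in $x_{i+1},\dots,x_n$. If $B\ge\max_X|u_i|$, then
$$x_iu_i(x)=\big(u_i(x)+B(2x_i-1)\big)^+-Bx_i.$$
This proves the lemma. ∎

We now prove the theorem. By Propositions 1 and 3, $m_{\rm RBM}(n)\le|C|+k$ whenever $C$ is a covering code and $-\mathbf 1_C$ has cost at most $k$.

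**Case 1.** *General $n$.* Take $C$ from Proposition 2. By Lemma 1, $-\mathbf 1_C$ has cost at most $n+n2^{n/2}$. Hence $m_{\rm RBM}(n)\le(1+O(\eta_n))2^n/n$.

**Case 2.** *$n=2^r-1$ with $r\ge2$.* Label the coordinates by the nonzero vectors of $\mathbb F_2^r$, and let $\sigma(x)$ be the sum of the labels at which $x$ equals one. The Hamming code $C=\sigma^{-1}(0)$ is a covering code with $2^n/(n+1)$ elements, and
$$-\mathbf 1_C(x)=-\frac1{n+1}\sum_{a\in\mathbb F_2^r}(-1)^{a\cdot\sigma(x)}.$$
For each of the $n$ vectors $a\ne0$, the function $(-1)^{a\cdot\sigma(x)}$ is a parity $\chi_A$ with $|A|=(n+1)/2$, an even number. By the second part of Lemma 1, $-\mathbf 1_C$ has cost at most
$$n-1+n\cdot\frac{n-3}4=\frac{n(n+1)}4-1.\qquad∎$$

### A.5 Proof of Proposition 4

Fix $\delta$ and let $q\in\Delta(S')$. Call a point of a move's set $N$ a *splitting point* unless it is the center of a nest move.

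**Step 1.** *An ideal kernel.*

Define $\bar q\in\Delta(S)$ by
$$\bar q(x)=\begin{cases}q_\delta(x)+q_\delta(x^i)&\text{if $x$ is a splitting point of a move in direction $i$},\\ q_\delta(x^i)&\text{if $x$ is the center of a nest move in direction $i$},\\ q_\delta(x)&\text{for all other }x\in S.\end{cases}$$
For a splitting point $x$, let $a_x=\log\big(q_\delta(x^i)/q_\delta(x)\big)$. Both $\bar q$ and $a_x$ are continuous in $q$, and $a_x$ is bounded uniformly in $q$.

Let $K_\infty$ be the Markov kernel that acts as follows.

- It sends a splitting point $x$ to $x^i$ with log odds $a_x$, and otherwise leaves it at $x$.
- It sends the center $c$ of a nest move to $c^i$.
- It fixes every other point.

The sets $N^i$ are disjoint from $S$ and from one another. Hence $\bar qK_\infty=q_\delta$.

**Step 2.** *Logit kernels approximate $K_\infty$.*

If no move has direction $i$, let $\ell_i(x)=M(2x_i-1)$. Otherwise, take $c$, and $J$ if applicable, from the move in direction $i$. Write $\xi_j(x)=\mathbf 1\{x_j\ne c_j\}$, which is affine in $x$. Choose $\ell_i$ so that the event $y_i\ne c_i$ has log odds
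$$a_c-2M\sum_{j\ne i}\xi_j+2nM\xi_i\qquad\text{for a simple move},$$
$$M+\sum_{j\in J}(a_{c^j}-M)\,\xi_j-2M\sum_{j\notin J\cup\{i\}}\xi_j+2nM\xi_i\qquad\text{for a nest move}.$$
That is, $\ell_i$ is this expression if $c_i=0$, and its negative if $c_i=1$. As $M\to\infty$, there are four cases.

1. If $x_i\ne c_i$, the log odds are at least $2M-O(1)$, so the bit is copied.
2. If $x_i=c_i$ and $x\notin N$, they are at most $-M+O(1)$, so the bit is copied.
3. If $x$ is a splitting point of this move, they equal $a_x$.
4. If the move is a nest move and $x=c$, they equal $M$, so the bit is flipped.

Each $x$ belongs to the set $N$ of at most one move. Therefore the resulting logit kernel $K_M$ converges to $K_\infty$ uniformly in $q$. Its parameters are continuous in $q$. Given $\varepsilon>0$, fix $M$ such that $\|\bar qK_M-q_\delta\|\le\varepsilon$ for all $q$.

**Step 3.** *The DBN.*

Since the network with $L$ hidden layers tracks $S$, it can produce a distribution $\mu$ with $\|\mu-\bar q\|\le\varepsilon$, using parameters that are continuous in $q$. Append a layer with kernel $K_M$. Markov kernels do not increase $\ell_1$ distance, so $\|\mu K_M-q_\delta\|\le2\varepsilon$.

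**Step 4.** *The DBM.*

Suppose the machine with $L$ hidden layers has visible marginal $\mu$. Append a layer $y$ by adding $\sum_iy_i\ell_i(z_L)$ to the exponent. By (1), the new visible marginal is $\mu^ZK_M$, where
$$\mu^Z(x)=\frac{\mu(x)Z(x)}{\sum_{x'}\mu(x')Z(x')}.$$

Since $M$ is fixed, there is a constant $B$ such that $1\le Z(x)\le B$ for all $x$ and $q$. Consequently, $\|\mu^Z-\nu^Z\|\le2B\|\mu-\nu\|$ for all distributions $\mu$ and $\nu$.

Let $\nu\in\Delta(S)$ be proportional to $\bar q/Z$. Then $\nu$ is continuous in $q$, and $\nu^Z=\bar q$. Since the smaller machine tracks $S$, we can choose its parameters continuously in $q$ so that $\|\mu-\nu\|\le\varepsilon/(2B)$. Then $\|\mu^ZK_M-q_\delta\|\le2\varepsilon$. ∎

### A.6 Proof of Theorem 2

With one hidden layer, both models track $\{0\}$: set the weights to zero and make the visible biases very negative. By Propositions 1 and 4, it suffices to turn $\{0\}$ into $X$ in $(1+O(\eta_n))2^n/n^2$ rounds.

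A *face* is a subset of $X$ obtained by fixing some coordinates. Let $\kappa(s)$ be the least number of nests in a nest structure on $\{0,1\}^s$. By Proposition 2, $\kappa(s)\le(1+O(\eta_s))2^s/s$.

**Step 1.** *Let $F\subseteq S$ be a face of dimension $s$ with $F^i\cap S=\emptyset$. Then $S$ can be turned into $S\cup F^i$ by $\tau_s$ successive moves in direction $i$. The number $\tau_s$ depends only on $s$, and $\tau_s\le(1+O(\eta_s))2^s/s$ as $s\to\infty$.*

For $s\le3$, use $2^s$ simple moves. Otherwise, let $k=\lceil\sqrt s\,\rceil$ and identify $F$ with $\{0,1\}^{s-k}\times\{0,1\}^k$. Take minimal nest structures $\{U_c\}_{c\in C}$ and $\{V_e\}_{e\in D}$ on the two factors. We proceed in three phases.

1. For each $c\in C$ and $w\in\{0,1\}^k$, make the nest move on $U_c\times\{w\}$, with center $(c,w)$. These sets partition $F$, so each move is available when its turn comes. Afterwards all of $F^i$ is present, and the points missing from $F$ are exactly those of $C\times\{0,1\}^k$.

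2. For each $c\in C$ and $e\in D$, make the nest move on $(\{c\}\times V_e)^i$, with center $(c,e)^i$. These sets are present and disjoint, and their images in direction $i$ partition the missing set. Afterwards all of $F$ is present, and the points missing from $F^i$ are exactly those of $(C\times D)^i$.

3. Make a simple move from each point of $C\times D$.

The number of moves is
$$\tau_s=\kappa(s-k)\big(2^k+2\kappa(k)\big)\le(1+O(\eta_s))\,\frac{2^s}{s-k}\,\big(1+O(1/k)\big)=(1+O(\eta_s))\,\frac{2^s}s.$$

**Step 2.** *Filling one face.*

Suppose $S$ contains exactly one point of a face of dimension $d$. Apply Step 1 to the $d$ free directions of the face, in any order. This fills the face, without touching any point outside it, in
$$T_d=\sum_{s=0}^{d-1}\tau_s\le(1+O(\eta_d))\,\frac{2^d}d$$
moves. To see the bound, note that the terms with $s<d-2\log_2d$ sum to $O(2^d/d^2)$. Each remaining term is at most $(1+O(\eta_d))2^s/d$.

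**Step 3.** *Filling many faces in parallel.*

Let $b=\lceil2\log_2n\rceil$ and $d=n-b$. First use $2^b-1$ rounds, each with one simple move, to reach $\{0,1\}^b\times\{0\}$. Each of the $2^b$ faces $\{u\}\times\{0,1\}^d$ now contains exactly one point of the current set.

Divide these faces into $\lceil2^b/d\rceil$ batches of at most $d$ faces. Index the last $d$ directions by the residues modulo $d$. Fill the $j$th face of a batch as in Step 2, using the directions in the order $j,j+1,\dots,j+d-1$.

Run the faces of a batch simultaneously, with one move per face in each round. Stage $s$ takes $\tau_s$ moves in every face, so all faces of the batch are always at the same stage. Their current directions $j+s$ are therefore distinct, and their moves take place in disjoint faces. Hence every round is valid.

The total number of rounds is
$$2^b-1+\Big\lceil\frac{2^b}d\Big\rceil T_d\le(1+O(\eta_n))\,\frac{2^n}{n^2},$$
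because $n^2\le2^b<2n^2$ and $d=n-O(\log n)$. ∎

### A.7 Proof of Theorem 3

A *gate* computes the conjunction of two literals. A *literal* is an input bit, the output of an earlier gate, or the negation of either. A disjunction of two literals also takes one gate, since negation is free.

**Step 1.** *There is a circuit with $2^{(n+1)/2}+O(n2^{n/3})$ gates with the following property. For every $x\in X$ there are two gates, $\alpha(x)$ and $\beta(x)$, that both output one on input $x$ and on no other input.*

Let $k=\lfloor n/3\rfloor$ and $b=n-2k$. Write $x=(t,u,w)$ with $t\in\{0,1\}^b$ and $u,w\in\{0,1\}^k$. Let $G=\lceil2^{(b+1)/2}\rceil+1$, so that $\binom G2\ge2^b$. Assign to each $t$ its own pair $i(t)<j(t)$ in $\{1,\dots,G\}$.

First compute the indicators of all values of $t$. From these, compute $I_g=\mathbf 1\{i(t)=g\}$ and $J_g=\mathbf 1\{j(t)=g\}$ for all $g\le G$. This takes $O(b2^b)$ gates.

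Next, for each $g$, use $O(k)$ gates to compute $I_g\vee J_g$ and the $k$-bit string
$$v_g=(I_g\wedge u)\vee(J_g\wedge w).$$

Finally, for each $g$ and each $v\in\{0,1\}^k$, create a gate $(g,v)$ with output $(I_g\vee J_g)\wedge\mathbf 1\{v_g=v\}$. To do so economically, first compute the indicators of all values of each half of $v_g$, including the factor $I_g\vee J_g$ in those for the first half. This takes $O(k2^{k/2})$ gates for each $g$. Each $(g,v)$ then needs just one more gate.

The total number of gates is
$$G2^k+O\big(Gk2^{k/2}+b2^b\big)=2^{(n+1)/2}+O(n2^{n/3}).$$
On input $(t,u,w)$, exactly two of the gates $(g,v)$ output one, namely $(i(t),u)$ and $(j(t),w)$. This pair determines the input, so we take it as $\alpha(x)$ and $\beta(x)$.

**Step 2.** *The BM tracks $X$.*

Introduce one hidden unit for each gate. If the gate with unit $h_j$ has input literals $a$ and $a'$, consider the quadratic penalty
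$$aa'-2ah_j-2a'h_j+3h_j.$$
It is zero when $h_j=aa'$ and at least one otherwise. Let $H(x,h)$ be the sum of these penalties, and let $h(x)$ be the vector of gate outputs on input $x$. Then $H(x,h(x))=0$, and $H(x,h)\ge1$ for $h\ne h(x)$.

Given $f:X\to\mathbb R$, define
$$E(x,h)=-M\,H(x,h)+\sum_{x'\in X}f(x')\,h_{\alpha(x')}h_{\beta(x')}.$$
By Step 1,
$$E(x,h(x))=f(x),\qquad E(x,h)\le-M+\sum_{x'}|f(x')|\quad\text{for }h\ne h(x).\tag{4}$$
Take $f=\log q_\delta$. The coefficients of $E$ are continuous in $q$. By (4), the visible marginal converges to $q_\delta$ uniformly in $q$ as $M\to\infty$. Proposition 1 completes the proof. ∎

### A.8 Proof of Corollary 1

**Upper bounds.** Apply (4) to $-f$ with $M$ large. Then $-E$ is a quadratization of $f$ with the number of auxiliary variables given in Theorem 3.

For the linear case, Propositions 2 and 3 and Lemma 1 give $-f=\ell_0+\sum_{j=1}^m\ell_j^+$ with $m\le(1+O(\eta_n))2^n/n$. Hence
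$$f(x)=\min_{h\in\{0,1\}^m}\Big(-\ell_0(x)-\sum_{j=1}^mh_j\ell_j(x)\Big).$$

**Lower bounds.** We use the dimension argument of Anthony, Boros, Crama, and Gruber (2017). If $g$ is a quadratization of $f$, then $f(x)=g(x,\pi(x))$ for some map $\pi:X\to\{0,1\}^m$. For fixed $\pi$, the functions of this form make up a linear space whose dimension is at most the number of coefficients of $g$.

There are finitely many maps $\pi$, and $\mathbb R^X$ is not a finite union of proper subspaces. Hence the number of coefficients must be at least $2^n$. This number is $1+(n+m)(n+m+1)/2$ in general, and $1+n(n+1)/2+m(n+1)$ in the linear case. Solving for $m$ gives both bounds. ∎
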